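\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbH}{{\mathbb{H}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cs}{{\rm CS}}
\newcommand\braket[2]{\left\langle{ {#1}\,,\,{#2} }\right\rangle}
\newcommand{\heta}{\hat\eta}
\newcommand{\homega}{\hat\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Integral invariants of hyperbolic 3-manifolds]
{Integral Invariants Determine Hyperbolic 3-Manifolds}
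\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note shows that the integral invariants which Bott and Cattaneo
associated to acyclic orthogonal local systems are exhaustive for closed
hyperbolic 3-manifolds, orthogonality being understood over $\bbC$.
Up to an additive constant, the $\Theta$-invariants of the symmetric
powers of the holonomy carry the same information as the conjugacy classes
of pairs of elements of the lattice. The set of these invariants for all
finite covers determines the oriented manifold. Without the covers, no
bounded number of loops suffices.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
This note takes up a question of Bott and Cattaneo \cite{BC}. Following
Axelrod and Singer \cite{AS}, they attached configuration-space integrals
to a framed 3-manifold with an acyclic orthogonal local system, and they
asked whether the resulting invariants, taken together, are exhaustive in
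some sense. Our aim is to show that for hyperbolic manifolds the first of
them, the $\Theta$-invariant, already is.

Throughout, $M=\Gamma\backslash\bbH$ is a closed, connected, oriented
hyperbolic 3-manifold, with $\Gamma\subset G=PSL_2(\bbC)$, and covers are
finite and connected. By Mostow rigidity the representations
\[
V_j=\operatorname{Sym}^{2j}\bbC^2,\qquad j=1,2,\dots,
\]
define local systems which depend only on the oriented manifold $M$. They
are acyclic \cite{MM,Ra}. They are also orthogonal, in the sense that they
preserve a nondegenerate symmetric {\em complex} bilinear form
$\braket\cdot\cdot$. The construction of \cite{BC} applies to such systems
without change.

Call a triple of distinct integers $a,b,c\geq3$ admissible if
$V_a\otimes V_b\otimes V_c$ contains a $G$-invariant vector $\rho\neq0$,
which we normalize by $\braket\rho\rho=1$. The $\Theta$-invariant of
$V_a\oplus V_b\oplus V_c$, with $\rho$ at both vertices, is
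\begin{equation}
\Theta_{abc}(M,f)=\int_{C_2(M)}
\braket{\rho}{(\heta_a\otimes\heta_b\otimes\heta_c)\rho}
-\frac14\,\cs(M,f).
\label{defTheta}
\end{equation}
Here $f$ is a framing, $\cs$ is the Chern--Simons integral, and $C_2(M)$ is
$M\times M$ blown up along the diagonal. The propagator $\heta_j$ is a
closed antisymmetric 2-form on $C_2(M)$ with values in $V_j\boxtimes V_j$.
On the boundary $S$, the unit tangent bundle of $M$, it equals $I\eta$,
where $I$ is the identity of $V_j$ and $\eta$ is half the vertical Euler
form. A change of framing adds the same constant to all the numbers
\eqref{defTheta}. We write $\Theta(M)$ for the family of these numbers,
indexed by the admissible triples, {\em modulo constant families}.

Our main result is the following
\begin{Thm}
The manifold $M$ covers $M'$, preserving orientation, if and only if for
every cover $N$ of $M$ there is a cover $N'$ of $M'$ with
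$\Theta(N)=\Theta(N')$. In particular the set
\[
\{\,\Theta(N)\;:\;N\text{ a cover of }M\,\}
\]
is a complete invariant of closed oriented hyperbolic 3-manifolds.
\label{thm-1}
\end{Thm}

The numbers $\Theta_{abc}(N)$ are themselves $\Theta$-integrals of $M$, for
induced local systems; see Remark \ref{rem-ind}.

The theorem rests on an exact description of what $\Theta(M)$ knows. An
element $\gamma\neq1$ of $\Gamma$ has a translation length $\ell(\gamma)$
and a multiplier $q(\gamma)$, the ratio of its eigenvalues with
$|q(\gamma)|=e^{-\ell(\gamma)}$. A noncommuting pair $(\gamma,\delta)$ is
determined up to conjugacy in $G$ by its multipliers $q,q'$ and by the
hyperbolic cosine $z\neq\pm1$ of the complex distance between its oriented
axes. Let $m_\Gamma(q,q',z)$ be the number of $\Gamma$-conjugacy classes of
noncommuting pairs in $\Gamma$ with these invariants. We call $m_\Gamma$
the {\em pair spectrum} of $M$.

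\begin{Thm}
We have $\Theta(M)=\Theta(M')$ if and only if $M$ and $M'$ have the same
pair spectrum.
\label{thm-2}
\end{Thm}

It follows that $\Theta(M)$ alone determines $M$ when $\pi_1(M)$ has two
generators. In general the covers are needed, even if one adds all graphs
with a bounded number of loops (Theorem \ref{thm-3}).

The closest earlier result concerns one loop. Building on work of Fried
\cite{Fr} and M\"uller \cite{Mu}, Menal-Ferrer and Porti \cite{MP} showed
that the absolute values of the normalized Reidemeister torsions of the
$V_j$ are equivalent to the complex length spectrum up to complex
conjugation. At higher loops, Gang, Kim and Lee \cite{GKL} have made
conjectures on the leading behavior for large representations. The
information in Theorem \ref{thm-2} lies instead in exponentially small
terms. Two other rigidity theorems should be compared with Theorem
\ref{thm-1}. McReynolds and Reid \cite{MR} recover the commensurability
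class of $M$ from the surface subgroups of $\Gamma$, and Xu \cite{Xu} has
recently recovered $\Gamma$ from its profinite completion. We use neither.
Indeed, the set in Theorem \ref{thm-1} comes with no deck groups and no
maps between the covers.

Theorem \ref{thm-2} will be proved in sections \ref{sec-Theta} and
\ref{sec-pair}, and Theorem \ref{thm-1} in section \ref{sec-cov}. The
starting point is an explicit propagator, which we describe at once. It is
built from geodesics, in the spirit of \cite{Fr} and of the gauge fixing in
\cite{HKS}.

Let $\cO$ be the complex affine quadric of rank one projectors $\Pi$ of
$\bbC^2$. We also use the coordinate $n=2\Pi-1$, a unit vector for the form
$(n,n')=\frac12\Tr nn'$. Each $x\in\bbH$ is a Hermitian form $h_x$ of
determinant 1 on $\bbC^2$, with stabilizer $K_x\subset G$, and so gives a
norm $|\cdot|_x$ on every $V_j$. If $d=d(x,y)>0$, put
\begin{equation}
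\Pi(x,y)=\frac{h_x^{-1}h_y-e^{-d}}{2\sinh d}\in\cO.
\label{defPi}
\end{equation}
This projector depends only on the oriented geodesic from $x$ to $y$, and
it is orthogonal at every point of that geodesic. Thus $\cO$ is the space
of oriented geodesics, and $(n,n')$ is the number $z$ used above. The map
\eqref{defPi} extends smoothly to the blow-up of the diagonal, and
$\Pi(y,x)=1-\Pi(x,y)$. The norm of $\Pi(x,y)$ from $|\cdot|_y$ to
$|\cdot|_x$ is $e^{-d/2}$.

Write $B^{(j)}$ for the action of $B\in\End\bbC^2$ on $V_j$, and identify
$V_j\otimes V_j$ with $\End V_j$. On $\cO$ we have the $G$-invariant
holomorphic 2-forms
\[
\omega=\pm\frac1{2\pi i}\Tr(\Pi\,d\Pi\,d\Pi),\qquad
\omega_j=(2j+1)\,\Pi^{(j)}\,\omega.
\]
We denote their pullbacks under \eqref{defPi} by $\omega(x,y)$ and
$\omega_j(x,y)$, and choose the sign so that $\omega$ has integral 1 over
the fibers of $S$. From now on $\pm$ stands for a sign which depends only
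on orientation conventions, unless it clearly indicates an alternative.

\begin{Lem}
For $j\geq3$ the series
$\homega_j=\sum_{\gamma\in\Gamma}\omega_j(x,\gamma y)\,\gamma$
converges to a smooth form on $C_2(M)$, and the following hold:
\begin{enumerate}
\item $\homega_j$ is closed and antisymmetric.
\item Its restriction to $S$ is $\omega_j+\xi_j$, where
\[
\xi_j=\sum_{\gamma\neq1}\xi_{j,\gamma},\qquad
\xi_{j,\gamma}(x)=\omega_j(x,\gamma x)\,\gamma,
\]
is an exact form on $M$ with values in $\Lambda^2V_j$.
\item $\omega_j=I\omega+d\mu_j$ for a $G$-invariant holomorphic 1-form
$\mu_j$ on $\cO$.
\end{enumerate}
\label{lem-prop}
\end{Lem}
\begin{proof}
For $d\geq1$, formula \eqref{defPi} shows that every derivative of $\Pi$
has norm $O(e^{-d/2})$ from $|\cdot|_y$ to $|\cdot|_x$. The identity has
norm $e^{d/2}$ in the other direction. So $\omega$ is $O(1)$ and $\omega_j$
is $O(e^{-jd})$, together with their derivatives. Since orbits of $\Gamma$
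grow like $e^{2d}$, the series converges.

A holomorphic 2-form on a surface is closed. The substitution
$\Pi\mapsto1-\Pi$ transposes $\Pi^{(j)}$ and changes the sign of $\omega$.
This gives property 1, and shows that the transpose of $\xi_{j,\gamma}$ is
$-\xi_{j,\gamma^{-1}}$. Now $\Lambda^2V_j$ is the sum of the $V_s$ with $s$
odd and $s<2j$, hence acyclic, and property 2 follows.

The Stein manifold $\cO$ retracts onto the sphere of geodesics through $x$.
The integral of $\omega_j$ over this sphere commutes with $K_x$ and has
trace $2j+1$, so it equals $I$. Therefore $\omega_j-I\omega$ has a
holomorphic primitive. Its average over $K_x$ is holomorphic and
$K_x$-invariant, and so $G$-invariant.
\end{proof}

On $S$ the closed forms $\omega$ and $\eta$ are both antisymmetric and have
the same fiber integral, so $\omega-\eta=d\beta$. Write $\xi_j=d\nu_j$ and
let $\chi$ be a cutoff function on a collar of $S$. Then the antisymmetric
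part of
\[
\homega_j-d\bigl(\chi\,(\mu_j+\nu_j+I\beta)\bigr)
\]
is a propagator $\heta_j$. In particular, the obstruction to the existence
of $\heta_j$ pointed out by Cattaneo and Shimizu \cite{CS} vanishes here.

\section{The $\Theta$-invariant}\label{sec-Theta}
We now expand \eqref{defTheta} as a sum over pairs of elements of $\Gamma$.
The advantage of the holomorphic propagator is that commuting pairs
contribute nothing, for the following reason.

Let $\bbT\cong\bbC^*$ be the stabilizer of an oriented geodesic. Its
antiholomorphic generator defines a complex vector field $Y$ on $\bbH$ and
on $\bbH\times\bbH$. This field has no zeros, as its real part may be taken
to be the infinitesimal translation.

\begin{Lem}
If $\alpha$ is the pullback of a holomorphic form on $\cO^k$ under a
$\bbT$-equivariant map, then $\iota_Y\alpha=0$. If moreover $\alpha$ has
top degree, then $\alpha=0$.
\label{lem-van}
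\end{Lem}
\begin{proof}
Since $\bbT$ acts holomorphically on $\cO^k$, the image of $Y$ has type
$(0,1)$.
\end{proof}

Abbreviate $\braket\rho{(B_1\otimes B_2\otimes B_3)\rho}$ to
$[B_1,B_2,B_3]$. For a noncommuting pair in $\Gamma$ put
\[
\theta_{abc}(\gamma,\delta)=\int_{\bbH\times\bbH}
\bigl[\,\omega_a(x,y),\ \omega_b(x,\gamma y)\gamma,\
\omega_c(x,\delta y)\delta\,\bigr].
\]
This depends only on the conjugacy class of the pair in $G$. Next let $\xi$
and $\xi'$ be closed 2-forms on $M$ with values in $\Lambda^2V_b$ and
$\Lambda^2V_c$, and let $W$ be a $G$-invariant endomorphism of
$V_b\otimes V_c$. We put
\[
D(W;\xi,\xi')=\int_M\Tr\bigl(W(\nu\otimes\xi')\bigr),\qquad d\nu=\xi.
\]
The choice of $\nu$ is immaterial because $\xi'$ is exact. Finally, $p_j$
denotes the projection of a tensor product onto its summand $V_j$.

\begin{Thm}
There is a number $C(M,f)$ such that, for all admissible triples,
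\begin{multline}
\Theta_{abc}(M,f)=C(M,f)+\sum_{(\gamma,\delta)}\theta_{abc}(\gamma,\delta)\\
\pm\left(\frac{D(p_a;\xi_b,\xi_c)}{2a+1}+\frac{D(p_b;\xi_a,\xi_c)}{2b+1}
+\frac{D(p_c;\xi_a,\xi_b)}{2c+1}\right).
\label{expansion}
\end{multline}
The sum runs over the\/ $\Gamma$-conjugacy classes of noncommuting pairs
and converges absolutely.
\label{thm-exp}
\end{Thm}
\begin{proof}
First replace $\heta_j$ by $\heta_j'=\heta_j+d(\chi I\beta)$, whose
boundary value is $I\omega$. By Stokes' theorem the integral in
\eqref{defTheta} changes by $\int_S\beta(\omega^2+\omega\eta+\eta^2)$,
which does not depend on the triple.

The closed form $\homega_j-\heta_j'$ has integral zero over the fibers of
$S$. So its class comes from $H^2(M\times M;V_j\boxtimes V_j)=0$, and
$\homega_j-\heta_j'=d\sigma_j$. On $S$ the form $\sigma_j-\mu_j-\nu_j$ is
closed, and $H^1(S;\End V_j)=H^1(M;\End V_j)$. After changing $\nu_j$ by a
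closed form and $\sigma_j$ by an exact one, we may assume that
$\sigma_j=\mu_j+\nu_j$ on $S$. Stokes' theorem now gives
\begin{multline*}
\int_{C_2(M)}[\homega_a,\homega_b,\homega_c]
-\int_{C_2(M)}[\heta_a',\heta_b',\heta_c']=\\
\int_S[\sigma_a,\homega_b,\homega_c]+[I\omega,\sigma_b,\homega_c]
+[I\omega,I\omega,\sigma_c].
\end{multline*}
Each entry on the right is the sum of a holomorphic form coming from $\cO$
and a form coming from $M$. Products of the first kind vanish in degree
above 2, and products of the second kind in degree above 3. This leaves
\[
[\nu_a,\omega_b,\xi_c]+[\nu_a,\xi_b,\omega_c]+[I\omega,\nu_b,\xi_c].
\]
Integration along the fiber replaces $\omega_b$, $\omega_c$ and $I\omega$
by $I$. Since $[I,B,B']=\Tr(p_a(B\otimes B'))/(2a+1)$, we get the second
line of \eqref{expansion}.

It remains to insert the series for $\homega_j$ in the first integral and
to unfold it. We obtain one term for each conjugacy class of pairs
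$(\gamma,\delta)$. A commuting pair lies in some $\bbT$, and its integrand
vanishes by Lemma \ref{lem-van}. A noncommuting pair has trivial
centralizer and contributes $\theta_{abc}(\gamma,\delta)$.
\end{proof}

\begin{Rem}
For a cover $p:N\to M$ the propagators of $N$ push forward to propagators
for the acyclic orthogonal systems $p_*V_j$. These are propagators in the
wider sense of \cite{CS}, where a closed form on $M$ may be added to the
boundary value. If we put $\rho$ on every sheet, the $\Theta$-integral over
$C_2(M)$ is the integral \eqref{defTheta} over $C_2(N)$.
\label{rem-ind}
\end{Rem}

To study the terms $D$ we decompose $\End V_b=\bigoplus_{s=0}^{2b}V_s$. Let
$v_s:\cO\to V_s$ be an equivariant map with $\braket{v_s}{v_s}=1$. Then
\[
\braket{v_s(\Pi)}{v_s(\Pi')}=P_s(z),\qquad z=(n,n'),
\]
where $P_s$ is the Legendre polynomial. The operators $\Pi^{(b)}$ span
$\End V_b$, so there are equivariant maps $\pi_s:\End V_b\to V_s$ with
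$\pi_s\Pi^{(b)}=v_s(\Pi)$, and likewise for $c$. An invariant $W$ splits as
$\sum W_s$, where
\[
\Tr\bigl(W_s(B\otimes B')\bigr)=\alpha_s(W)\braket{\pi_sB}{\pi_sB'}
\]
for certain numbers $\alpha_s(W)$. Hence
\begin{equation}
D(W;\xi,\xi')=\sum_{s\text{ odd}}\alpha_s(W)\,\lk(\pi_s\xi,\pi_s\xi'),
\label{spins}
\end{equation}
with $\lk(d\nu,\zeta)=\int_M\braket\nu\zeta$. Let $\xi_{j,q}$ be the sum of
the $\xi_{j,\gamma}$ with $q(\gamma)=q$. It is closed and has values in
$\Lambda^2V_j$, and $\xi_j=\sum_q\xi_{j,q}$ uniformly.

\begin{Prop}
The number $D(W;\xi_{b,q},\xi_{c,q'})$ depends on $M$ only through the
function $m_\Gamma(q,q',\cdot)$. Moreover, for a constant $C$ depending on
$M$,
\begin{equation}
|D(W;\xi_{b,q},\xi_{c,q'})|\leq C\,(b+c)^C\,\|W\|\,|q|^{b-3}|q'|^{c-3}.
\label{crude}
\end{equation}
\label{prop-D}
\end{Prop}
\begin{proof}
Suppose first that $s\geq3$. By Stokes' theorem,
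\[
\lk(\zeta,\zeta')=\pm\int_{C_2(M)}\braket{\zeta(x)}{\homega_s\zeta'(y)}.
\]
On unfolding, the commuting pairs drop out by Lemma \ref{lem-van}, and
\begin{equation}
\lk(\pi_s\xi_{b,q},\pi_s\xi_{c,q'})=\pm\sum_{(\gamma,\delta)}
\int_{\bbH\times\bbH}
\braket{\pi_s\xi_{b,\gamma}(x)}{\omega_s(x,y)\,\pi_s\xi_{c,\delta}(y)}.
\label{unfold}
\end{equation}
The sum is over the classes of noncommuting pairs with multipliers $q,q'$,
and each term depends only on the class of the pair in $G$.

To estimate the integrand, let $g$ be the translation taking $y$ to $x$. By
the orthogonality relations,
\[
\Pi^{(s)}(x,y)=(2s+1)\,e^{-sd(x,y)}\int_{K_x}u(k)\,kg\,dk
\]
for a matrix coefficient $u$ with $|u|\leq1$. Also
\[
\alpha_s(W)\braket{\pi_sB}{kg\,\pi_sB'}
=\Tr\bigl(W_s(B\otimes kgB'g^{-1}k^{-1})\bigr).
\]
The operator $(\Pi(x,\gamma x)\gamma)^{(b)}$ has rank one and has norm
$e^{-bd(x,\gamma x)}$ at $x$. So $\alpha_s(W)$ times the integrand of
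\eqref{unfold} is at most
\begin{equation}
(2s+1)^2\|W_s\|\,(2b+1)(2c+1)\,
e^{-sd(x,y)-bd(x,\gamma x)-cd(y,\delta y)}\,|\Omega|
\label{pointwise}
\end{equation}
in absolute value, where
$\Omega=\omega(x,y)\,\omega(x,\gamma x)\,\omega(y,\delta y)$. We have
$\|W_s\|\leq(2s+1)^2\|W\|$ and $d(x,\gamma x)\geq\ell(\gamma)$, and the
unfolded integral converges when $s=b=c=3$. This gives \eqref{crude} for
the terms with $s\geq3$. For $s=1$ the same bounds on $\xi_{b,q}$ and
$\xi_{c,q'}$ suffice, because $\lk$ is then a fixed bilinear form,
continuous in the uniform norm.

The series $\homega_1$ is not available, so for the first assertion with
$s=1$ we use the Hodge Laplacian $\Delta$ of the metric $|\cdot|_x$ on
$V_1$. By the Weitzenb\"ock formula of \cite{MM,Ra} it has a positive lower
bound on every complete hyperbolic 3-manifold. We have
\[
\lk(\zeta,\zeta')=\int_0^\infty dt\int_M
\braket{d^*e^{-t\Delta}\zeta}{\zeta'}.
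\]
For each $t$ the heat kernel has Gaussian decay, so the inner integral
unfolds into an absolutely convergent sum over classes of pairs. The sum
over the noncommuting pairs depends only on $m_\Gamma(q,q',\cdot)$.

There remain finitely many commuting pairs. Let $Z\subset\bbT$ be the
centralizer in $\Gamma$ of one of them. After integration in $t$ it
contributes
\[
\int_{Z\backslash\bbH}\braket\nu{\pi_1\xi_{c,\delta}},\qquad
\nu=d^*\Delta^{-1}\pi_1\xi_{b,\gamma}.
\]
The form $\nu$ is a square integrable, $\bbT$-invariant primitive of
$\pi_1\xi_{b,\gamma}$. The antiholomorphic generator of $\bbT$ acts
trivially on $V_1$, so the Lie derivative of $\nu$ along $Y$ is zero. By
Lemma \ref{lem-van}, $d\iota_Y\nu=0$. Thus $\iota_Y\nu$ is a constant,
$\bbT$-invariant vector $v$. If $v\neq0$, then $|v|_x$ and $|Y|$ are both
comparable to $\cosh r$, where $r$ is the distance to the axis. Then
$|\nu|$ is bounded below, which is impossible. So $\iota_Y$ kills the
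integrand, and the integrand vanishes.
\end{proof}

Theorem \ref{thm-exp} and Proposition \ref{prop-D} show that the pair
spectrum determines $\Theta(M)$.

\section{The pair spectrum}\label{sec-pair}
For the converse we let $b\to\infty$, with $c=b+k$ for a fixed $k\geq1$ and
with $a$ close to $b+c$. In this range the first edge of the graph $\Theta$
is forced to follow two different axes at once, and so the terms
$\theta_{abc}$ are negligible.

\begin{Lem}
For every $L>0$ there is $L'>L$ such that, for all small $\eps>0$ and every
fixed $k$,
\[
\sum_{\ell(\gamma)+\ell(\delta)\geq L}|\theta_{abc}(\gamma,\delta)|
=O(e^{-L'b})
\qquad\text{if}\quad 0\leq b+c-a\leq2\eps b.
\]
\label{lem-theta}
\end{Lem}
\begin{proof}
For $u_0,u_1,u_2\in\bbC^2$ put $u_{ij}=\det(u_i,u_j)$. By invariance,
\begin{equation}
\braket\rho{u_0^{2a}\otimes u_1^{2b}\otimes u_2^{2c}}
=c_\rho\,u_{01}^{a+b-c}\,u_{02}^{a+c-b}\,u_{12}^{b+c-a}
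\label{vertex}
\end{equation}
for a constant $c_\rho$. Unit vectors $u_i$ at $x$ correspond to directions
at $x$, and $|u_{ij}|$ is the sine of half the angle between two of them.
The left side of \eqref{vertex} then has modulus at most 1. Taking the
three angles to be $\pi-\eps$, $\pi-\eps$ and $2\eps$, we find
$|c_\rho|\leq e^{Cb\eps\log(1/\eps)}$ for large $b$.

The three edges run from $x$ to $y$, $\gamma y$ and $\delta y$. Let
$d_0,d_1,d_2$ be their lengths. At each of the two vertices, edge 0 makes
an angle with each of the other two edges; at $y$ these are translated by
$\gamma^{-1}$ and $\delta^{-1}$. Call the four angles $\phi_1,\dots,\phi_4$
and put
\[
F=2d_0+d_1+d_2-2\sum_i\log\sin(\phi_i/2).
\]
Each propagator has rank one, so we may apply \eqref{vertex} at both
vertices. The integrand of $\theta_{abc}$ is then bounded by
\[
C\,b^3\,|c_\rho|^2\,e^{-(1-\eps)bF}\,
|\omega(x,y)\,\omega(x,\gamma y)\,\omega(x,\delta y)|.
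\]

Consider the disjoint union, over the classes in question, of
$\bbH\times\bbH$ blown up where an edge collapses. On this space $F$ is
continuous, with values in $(0,\infty]$, and has compact sublevel sets. We
have $d_0+d_1\geq\ell(\gamma)$ and $d_0+d_2\geq\ell(\delta)$. If all four
angles were $\pi$, the geodesic carrying edge 0 would be invariant under
both $\gamma$ and $\delta$, and they would commute. Hence $\min F>L$. Since
$e^{-3F}$ is integrable against the displayed density, any $L'$ strictly
between $L$ and $\min F$ will do.
\end{proof}

We shall average \eqref{expansion} over $a$. Let $J_1,J_2,J_3$ be the usual
Hermitian spin operators, and consider the invariant operator
\[
X=\frac1{bc}\sum_iJ_i\otimes J_i
\]
on $V_b\otimes V_c$. Its eigenvalue on $V_a$ is
\begin{equation}
x_a=1-\frac{(b+c-a)(a+b+c+1)}{2bc}.
\label{xa}
\end{equation}
For $\varphi\in C_c^\infty(\bbR)$ let
$\hat\varphi_s=(s+\frac12)\int_{-1}^1\varphi P_s$ be its Legendre
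coefficients.

\begin{Lem}
Let $W=\varphi(X)$. Then $\|W_s\|$ decreases faster than any power of $s$,
uniformly in $b$ and $c$, and $\alpha_s(W)\to\hat\varphi_s$ as
$b,c\to\infty$.
\label{lem-test}
\end{Lem}
\begin{proof}
Conjugate $X$ by $g\in K_x$ in the second factor. The resulting Hermitian
operator $X(g)$ and its derivatives in $g$ are bounded uniformly in $b,c$.
By Duhamel's formula the derivatives of order $m$ of $e^{itX(g)}$ are
$O((1+|t|)^m)$. By Fourier inversion $\varphi(X(g))$ has uniformly bounded
derivatives of every order. Its isotypic components, evaluated at $g=1$,
are the $W_s$. This proves the first claim.

Let $\Pi,\Pi'$ be orthogonal at $x$. In the state $\Pi^{(b)}$ the vector
$J/b$ has mean $n$ and variance $O(1/b)$, and similarly for $\Pi'^{(c)}$.
Therefore
\[
\sum_s\alpha_s(W)P_s(z)=\Tr\bigl(W(\Pi^{(b)}\otimes\Pi'^{(c)})\bigr)
\]
tends to $\varphi(z)$ uniformly on $[-1,1]$, which gives the second claim.
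\end{proof}

As $b$ grows, $\xi_{b,\gamma}$ concentrates on the axis of $\gamma$. We
therefore need the linking of two geodesics. It is expressed by the
Legendre function of the second kind,
\begin{equation}
Q_s(z)=\frac12\int_{-1}^1\frac{P_s(x)\,dx}{z-x}.
\label{Neumann}
\end{equation}
For $-1<z<1$ we take the boundary value from above. Recall that for
$\operatorname{Re}u>0$
\begin{equation}
Q_s(\cosh u)=\beta_s\,e^{-(s+1)u}\,
{}_2F_1\bigl(\tfrac12,s+1;s+\tfrac32;e^{-2u}\bigr),
\label{hyper}
\end{equation}
where $\beta_s=\int_{-1}^1(1-t^2)^s\,dt=2^{2s+1}s!^2/(2s+1)!$.

\begin{Lem}
Let $A$ and $B$ be oriented geodesics at positive distance, and
$z=(n_A,n_B)$. For $s\geq3$,
\[
\int_{A\times B}\braket{v_s(A)}{\omega_s(x,y)\,v_s(B)}
=\pm\frac{Q_s(z)}{\pi i}.
\]
\label{lem-link}
\end{Lem}
\begin{proof}
Write $B=g_uA$, where $g_u$ is the screw motion of complex length $u$ about
a perpendicular to $A$, so that $z=\cosh u$. The form
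$\braket{v_s(A)}{\omega_s\,g_uv_s(A)}\,du$ is holomorphic of top degree on
$\cO\times\{\operatorname{Re}u>0\}$, hence closed. Pull it back under
$(x,x',u)\mapsto(\Pi(x,g_ux'),u)$, with $x,x'\in A$. The result is
$O(e^{-(s-1)(|t|+|t'|)})$ in the arc-length parameters, locally uniformly
in $u$. So its integral over $A\times A$ is a closed form. This says that
the left side of the lemma is holomorphic in $u$, and we may assume that
$u$ is real.

Let $A$ have endpoints $\pm1$ and $B$ endpoints $\pm R$, where $R=e^u$. The
geodesics meeting both are parametrized by their endpoints $\zeta$ and
$R/\tau$, with $\zeta,\tau\in(-1,1)$. In these coordinates
\[
\omega=\pm\frac1{2\pi i}\,\frac{d\zeta\,d\tau}{R\,(1-\zeta\tau/R)^2}.
\]
As a binary form, $v_s(A)$ is a multiple of the $s$th power of the
quadratic form vanishing at the endpoints of $A$. Hence
\[
\braket{v_s(A)}{\Pi^{(s)}v_s(B)}=\binom{2s}s
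\left(\frac{(1-\zeta^2)(1-\tau^2)}{4R\,(1-\zeta\tau/R)^2}\right)^s.
\]
The constant is found at $\zeta=\tau=0$, where the left side is the term in
$e^{-su}$ of $P_s(\cosh u)$. Now expand in $1/R$ and use
\[
\int_{-1}^1(1-t^2)^s\,t^{2m}\,dt=\beta_s\,\frac{(1/2)_m}{(s+3/2)_m}.
\]
Comparison with \eqref{hyper} shows that the integral is
\[
\pm\frac{2s+1}{2\pi i}\binom{2s}s4^{-s}\beta_s\,Q_s(z)
=\pm\frac{Q_s(z)}{\pi i}.\qedhere
\]
\end{proof}

Closed geodesics may of course intersect, and the next lemma allows for
this. Fix $q,q'$ and put
\[
\lambda_s(b)=q^{-b}q'^{-c}\,\lk(\pi_s\xi_{b,q},\pi_s\xi_{c,q'}).
\]
Let $\mathcal C$ be the finite set of $z\in(-1,1)$ with
$m_\Gamma(q,q',z)\neq0$; these correspond to intersecting axes.

\begin{Lem}
For odd $s\geq3$ we have $|\alpha_s(W)\lambda_s(b)|\leq Cs^2\|W_s\|$, with
$C$ independent of $b$, $s$ and $W$. For fixed $s$, as $b\to\infty$,
\begin{multline*}
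\lambda_s(b)=\pm\frac{qq'}{\pi i\,(1-q)(1-q')}
\sum_zm_\Gamma(q,q',z)\,Q_s(z)\\
+\sum_{z\in\mathcal C}\kappa_z(b)\,P_s(z)+o(1),
\end{multline*}
where the $\kappa_z(b)$ are bounded and do not depend on $s$.
\label{lem-limit}
\end{Lem}
\begin{proof}
On the union of the domains of integration in \eqref{unfold} consider the
measure
\[
\mathfrak m_b=bc\;e^{-3d(x,y)-b(d(x,\gamma x)-\ell(\gamma))
-c(d(y,\delta y)-\ell(\delta))}\,|\Omega|.
\]
We first show that its mass is bounded. By \eqref{pointwise} this gives the
first assertion.

Let $A,B$ be the axes of $\gamma,\delta$, and let $r=d(x,A)$ and
$r'=d(y,B)$. Then $d(x,\gamma x)-\ell(\gamma)$ is at least a positive
multiple of $\min(r,r^2)$. So the region where $r+r'$ exceeds a given
positive number has exponentially small mass. Also, the integral of
$b\,e^{-b(d(x,\gamma x)-\ell(\gamma))}$ over
$\langle\gamma\rangle\backslash\bbH$ is bounded. Folding back to
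$M\times M$, we see that the region $d(x,y)\geq R\geq1$ has mass
$O(e^{-R})$, uniformly in $b$. What is left is compact, and there the mass
is clearly bounded except near a point $(p,p)$ with $p\in A\cap B$.

Take normal coordinates at such a point $p$, and let $e,e'$ be the
directions of the two axes. Since $\Omega$ is smooth on the blow-up, it has
density $h/|x-y|^2$ with $h$ smooth there. By rotational symmetry,
$\omega(x,\gamma x)$ is a multiple of the normal area form at the points of
$A$, and likewise for $B$. So on the sphere over $(p,p)$ the function $h$
is a multiple of $\det(e,e',w)$, where $w=(x-y)/|x-y|$. Near that sphere
\[
|\det(e,e',w)|\leq C\,\frac{r+r'}{|x-y|},\qquad
|x|+|y|\leq C\,(|x-y|+r+r').
\]
The density of $\Omega$ is therefore at most
\[
\frac C{|x-y|}+\frac{C\min(|x-y|,\,r+r')}{|x-y|^3}.
\]
Rescale $x$ and $y$ by $\sqrt b$. The exponential becomes a fixed Gaussian
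in the four normal directions. The second term gives a convergent integral
independent of $b$. The first gives $b^{-1/2}$ times an integral which is
$O(\sqrt b)$. So the mass is bounded.

Now fix $s$. By \eqref{pointwise}, applied to $W=\varphi(X)$ with
$\hat\varphi_s\neq0$, the integrand of $\lambda_s(b)$ is
$O(\mathfrak m_b)$. So it is enough to find the limit on a compact
neighborhood of a large part of each $A\times B$. Put
$t=\Tr(\Pi(x,\gamma x)\gamma)$ and consider the closed scalar form
\[
\tau_\gamma=q^{-b}\Tr\xi_{b,\gamma}
=q^{-b}(2b+1)\,t^{2b}\,\omega(x,\gamma x).
\]
Near $A$ we have
\[
q^{-b}\pi_s\xi_{b,\gamma}
=\tau_\gamma\,v_s\bigl(\Pi(x,\gamma x)\gamma/t\bigr),
\]
and on $A$ the last factor is $v_s(A)$. By the mass bound we may replace it
by the constant vector $v_s(A)$, with an error $o(1)$. We do the same for
$\delta$.

Diagonalize $\gamma=\operatorname{diag}(q^{1/2},q^{-1/2})$. Then
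\[
t=q^{1/2}\,\Pi_{11}+q^{-1/2}(1-\Pi_{11}),\qquad
\omega=\pm\frac1{2\pi i}\,d\Pi_{11}\,\frac{d\Pi_{12}}{\Pi_{12}}.
\]
Rotation about $A$ fixes $\Pi_{11}$ and turns $\Pi_{12}$ once around. So
the integral of $\tau_\gamma$ over a normal disk is the increment of
\[
\pm\frac{q^{-b}\,t^{2b+1}}{q^{1/2}-q^{-1/2}}
\]
from the center to the rim. At the center $t=q^{1/2}$, and elsewhere
$|t|<|q|^{1/2}$. The integral therefore tends to $\pm q/(1-q)$. The forms
$\tau_\gamma$ have locally bounded mass and concentrate on $A$, where they
are multiples of the normal area form. Hence they converge to $\pm q/(1-q)$
times the current of integration over $A$. If $A$ and $B$ are disjoint,
Lemma \ref{lem-link} now gives the stated contribution.

If they meet at $p$, let $\chi$ be a compactly supported function equal to
1 near $(p,p)$. By Lemma \ref{lem-prop},
\[
\omega_s=\chi I\omega+d(\chi\mu_s)+\omega_s',\qquad
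\omega_s'=(1-\chi)\,\omega_s-d\chi\,\mu_s.
\]
The first term contributes $P_s(z)\int\chi\,\omega\,\tau_\gamma\tau_\delta$,
and this integral is bounded and independent of $s$. The second contributes
nothing by Stokes' theorem, because the 4-form $\tau_\gamma\tau_\delta$
vanishes on the diagonal. The third vanishes near $(p,p)$, so its
contribution tends to the product of the two fluxes and
\[
\int_{A\times B}\braket{v_s(A)}{\omega_s'\,v_s(B)}.
\]
This integral varies continuously when $B$ is moved off $A$. It then equals
$\pm Q_s(z)/\pi i-P_s(z)\int_{A\times B}\chi\omega$. Letting $B$ return, we
obtain $\pm Q_s(z)/\pi i$ plus a multiple of $P_s(z)$ whose coefficient is
independent of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
One implication was proved in section \ref{sec-Theta}. Assume now that
$\Theta(M)=\Theta(M')$. For $a=b+c$ and $b\to\infty$, all terms of
\eqref{expansion} but the first tend to zero, by Lemma \ref{lem-theta} and
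\eqref{crude}. Hence the sum of these terms is the same for $M$ and $M'$,
for every admissible triple.

Put $m=m_\Gamma-m_{\Gamma'}$, and call $(q,q')$ {\em bad} if
$m(q,q',\cdot)\neq0$. Suppose that bad pairs exist. Let $e^{-L}$ be the
largest value of $|qq'|$ among them, and let $\mathcal B$ be the finite set
of bad pairs which attain it. Choose $\eps<1/4$ so small that Lemma
\ref{lem-theta} applies to both manifolds. We also require $|z|<1-\eps$ for
all intersecting axes, in either manifold, with multipliers in
$\mathcal B$.

Let $\varphi$ have support in $(1-\eps,1)$. If $\varphi(x_a)\neq0$, then
$b+c-a\leq2\eps b$ by \eqref{xa}, and the triple is admissible for large
$b$. Multiply \eqref{expansion} by $(2a+1)\varphi(x_a)$, sum over $a$, and
take the difference for $M$ and $M'$.

The contributions of pairs $(q,q')$ which are not bad cancel exactly, by
Proposition \ref{prop-D}. The remaining terms $\theta_{abc}$ give
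$o(e^{-Lb})$ by Lemma \ref{lem-theta}. By \eqref{crude}, so do the terms
containing $\xi_a$, because $a-c$ grows linearly with $b$. So do the bad
pairs outside $\mathcal B$. Consequently
\begin{equation}
\sum_{(q,q')\in\mathcal B}D(\varphi(X);\xi_{b,q},\xi_{c,q'})
\label{leading}
\end{equation}
has the same value for $M$ and $M'$, up to $o(e^{-Lb})$.

Assume further that $\hat\varphi_1=0$, that is, $\int x\varphi(x)\,dx=0$.
Fix $\psi$ with support in $(1-\eps,1)$ and $\hat\psi_1\neq0$. By Lemma
\ref{lem-test} there are $t_b\to0$ for which $W=(\varphi-t_b\psi)(X)$ has
$\alpha_1(W)=0$. Use this $W$ in \eqref{leading} and expand by
\eqref{spins}. Lemmas \ref{lem-test} and \ref{lem-limit} allow us to pass
to the limit term by term. The numbers $\kappa_z(b)$ disappear, since
\[
\sum_{s\text{ odd}}\hat\varphi_sP_s(z)
=\tfrac12\bigl(\varphi(z)-\varphi(-z)\bigr)
\]
vanishes for $|z|<1-\eps$. The same identity and \eqref{Neumann} sum the
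series in the $Q_s$. The sums over $s$ and $z$ may be exchanged by
\eqref{hyper}, as there are $O(R^2)$ classes with $|z|\leq R$. We obtain
\[
\sum_{(q,q')\in\mathcal B}(qq')^b\,q'^k\,
\frac{qq'\,\Phi(q,q')}{(1-q)(1-q')}=o(e^{-Lb}),
\]
where
\[
\Phi(q,q')=\sum_zm(q,q',z)\int\frac{x\,\varphi(x)\,dx}{z^2-x^2}.
\]
A combination of $b$th powers of distinct unimodular numbers tends to zero
only if it is trivial. So the terms with a given product $qq'$ add up to
zero, for every $k\geq1$. By the Vandermonde determinant each $\Phi(q,q')$
vanishes.

Fix $(q,q')\in\mathcal B$. The series
\[
\sum_zm(q,q',z)\left(\frac1{z^2-x^2}-\frac1{z^2-1}\right)
\]
converges to a meromorphic function of $x\in\bbC$. Since $\varphi$ was
subject only to $\int x\varphi=0$, this function is constant on
$(1-\eps,1)$. So it has no poles, and $m(q,q',z)+m(q,q',-z)=0$ for all $z$.
But $m$ is even in $z$, as one sees on replacing $\delta$ by $\delta^{-1}$.
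Thus $(q,q')$ is not bad, a contradiction.
\end{proof}

\begin{Cor}
The invariant $\Theta(M)$ determines the volume of $M$ and the number of
primitive conjugacy classes with each multiplier. If $\pi_1(M)$ is
generated by two elements, then $\Theta(M)$ distinguishes $M$ from all
other closed oriented hyperbolic 3-manifolds.
\label{cor-length}
\end{Cor}
\begin{proof}
Let $w(q)$ be the sum, over the conjugacy classes with multiplier $q$, of
the lengths of their primitive roots. By \cite{PP}, the number of classes
of pairs with multipliers $(q,q)$ and axes at distance at most $R$ is
asymptotic to a universal constant times
$w(q)^2e^{2R}/\operatorname{vol}M$. So if $\Theta(M)=\Theta(M')$, the two
functions $w$ have the constant ratio
$(\operatorname{vol}M/\operatorname{vol}M')^{1/2}$. By induction on the
length, so do the numbers of primitive classes. The prime geodesic theorem
forces this ratio to be 1.

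If $\Gamma$ has two generators, it is conjugate into $\Gamma'$ by Theorem
\ref{thm-2}, and the volumes are equal.
\end{proof}

\begin{Exa}
The corollary applies to all hyperbolic manifolds of Heegaard genus two.
These include the hyperbolic homology spheres obtained by surgery on
two-bridge knots.
\end{Exa}

\section{The finite covers}\label{sec-cov}
The pair spectrum records only the relative position of two axes. To prove
Theorem \ref{thm-1} we pass to a cover in which the geodesics of certain
lengths are so scarce that these pairs can be assembled in only one way.
We use the following known results.

(A) The group $\Gamma$ acts freely and cocompactly on a CAT(0) cube complex
$\widetilde X$ whose hyperplane stabilizers are quasiconvex of infinite
index \cite{KM,BW}. After subdivision, each $\gamma\neq1$ translates a
combinatorial geodesic \cite{Ha}.

(B) A hyperbolic group which acts properly and cocompactly on a CAT(0) cube
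complex is residually finite, and its quasiconvex subgroups are separable
\cite{Ag}.

(C) Let $Y_j\to X$ be finitely many local isometries of compact
nonpositively curved cube complexes, where $\pi_1(X)$ is hyperbolic and
each $Y_j$ deformation retracts to a closed combinatorial geodesic. A piece
of $Y_j$ is the intersection of a lift $\widetilde Y_j$ with a different
lift of some $Y_i$, or with the carrier of a hyperplane disjoint from
$\widetilde Y_j$. Assume that the pieces and the hyperplane carriers of
$Y_j$ have diameter less than $1/20$ of its systole. Assume also that its
hyperplanes have embedded carriers and contractible complements. Then the
quotient of $\pi_1(X)$ by the normal closure of the $\pi_1(Y_j)$ is
hyperbolic and acts properly and cocompactly on a CAT(0) cube complex
\cite[Lemma 3.4 and Theorem 3.5]{FW}.

(D) In the situation of (C), Dehn's algorithm applies. That is, a based
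edge loop in $X$ which dies in the quotient can be reduced to the constant
loop without ever increasing its length. The allowed moves are homotopies
in $X$ and replacements of a subpath lying in some $Y_j$ by a shorter path
in $Y_j$. This is the cubical Greendlinger lemma together with the property
of short inner paths \cite[Chapter 3]{Wi}.

We begin by choosing generators. For $c_j\in\Gamma$ we write $A_j$ for its
oriented axis and $n_j$ for the corresponding unit vector, and we put
$z_{ij}=(n_i,n_j)$.

\begin{Lem}
There are primitive elements $c_1,\dots,c_n\in\Gamma$, of distinct lengths,
with the following properties:
\begin{enumerate}
\item $c_3,\dots,c_n$ generate\/ $\Gamma$.
\item No nontrivial power of a $c_j$ stabilizes a hyperplane of
$\widetilde X$.
\item The $n_j$ span $\bbC^3$, and $z_{1j}\neq0$ for all $j$.
\end{enumerate}
\label{lem-gen}
\end{Lem}
\begin{proof}
The geodesics with both endpoints in the limit set of one hyperplane
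stabilizer project to a proper closed subset $\mathcal Z$ of the unit
tangent bundle of $M$. Closed geodesics are dense, so we can choose a
primitive $c_3$ whose geodesic lies outside $\mathcal Z$.

Let $g$ not commute with $c_3$. As $m\to\infty$, the axis of $gc_3^m$ tends
to a geodesic sharing exactly one endpoint with $A_3$. So for large $m$ the
geodesic of $gc_3^m$ lies outside $\mathcal Z$, and its primitive length
tends to infinity. Let $g$ run over a finite generating set consisting of
such elements, and take primitive roots. This gives $c_4,\dots,c_n$, and
two further elements $c_1,c_2$. Finally conjugate $c_2$ so that
$n_2,n_3,n_4$ are independent, and conjugate $c_1$ so that $A_1$ misses the
other axes.
\end{proof}

We shall use powers $x_j=c_j^{r_j}$, of lengths $L_j$, and the group $H$
which they generate. There is a constant $R_0$, depending only on the
$c_j$, with the following properties. We have $\ell(c_j)<R_0$, and all the
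axes pass within $R_0/2$ of one point of $A_1$. If all $L_j\geq10R_0$, the
usual ping-pong argument shows that $H$ is quasiconvex and free on the
$x_j$. Moreover, for a reduced word $h=x_{j_1}^{e_1}\cdots x_{j_p}^{e_p}$
the number
\begin{equation}
\sum_{t=1}^p\bigl(|e_t|\,L_{j_t}-R_0\bigr)
\label{pingpong}
\end{equation}
is a lower bound for $\ell(h)$ if $j_1\neq j_p$, and for $d(A_i,hA_j)$ if
$i\neq j_1$ and $j\neq j_p$.

Let $\widetilde Y_j$ be the cubical convex hull of a combinatorial axis of
$c_j$. Since $\Gamma$ is hyperbolic, it lies in a bounded neighborhood of
that axis, and each of its hyperplanes crosses the axis. By Lemma
\ref{lem-gen} it meets hyperplane carriers, and the other translates of the
$\widetilde Y_i$, in sets of uniformly bounded diameter. So if all the
$r_j$ are large, (C) and (D) apply to
\[
Y_j=\langle x_j\rangle\backslash\widetilde Y_j\longrightarrow
X=\Gamma_1\backslash\widetilde X
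\]
for {\em every} finite index subgroup $\Gamma_1\supset H$.

Say that an element of $G$, or its axis, has {\em type $j$} if its
multiplier is $q(x_j)$.

\begin{Lem}
Suppose that the $r_j$ are large, that $L_j>10L_1$ for $j\geq2$, and that
every element of type $j$ in $H$ is conjugate in $H$ to $x_j^{\pm1}$. Then
there is a finite index subgroup $\Lambda$ of\/ $\Gamma$, containing $H$,
with the following properties:
\begin{enumerate}
\item If elements of $\Lambda$ of types $i$ and $j$ have distinct axes at
distance at most $3L_1$, then this pair of unoriented axes is congruent
under $G$ to $(A_i,x_1^mA_j)$ for some $m\in\bbZ$.
\item The elements of type 1 are primitive in $\Lambda$. For each such
$\gamma$ and each $j\geq2$, the axes of type $j$ within distance $3L_1$ of
the axis of $\gamma$ form exactly one orbit of $\langle\gamma\rangle$.
\end{enumerate}
\label{lem-sparse}
\end{Lem}
\begin{proof}
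Take $R\geq3L_1$ large in terms of the $L_j$. Only finitely many double
cosets $\langle x_i\rangle g\langle x_j\rangle$ have $d(A_i,gA_j)\leq R$.
By (B) there is therefore a finite index subgroup $\Gamma_1\supset H$ such
that
\begin{equation}
g\in\Gamma_1,\quad d(A_i,gA_j)\leq R\quad\Longrightarrow\quad g\in H.
\label{sep}
\end{equation}

Suppose that an element $y$ of type $j$ lies in the normal closure of $H$
in $\Gamma_1$. It moves some vertex $o$ of $\widetilde X$ by an amount
bounded in terms of $L_j$ alone. Apply (D) to a shortest path from $o$ to
$yo$. This writes $y$ as a product of elements $gx_i^mg^{-1}$, with
$g\in\Gamma_1$, where each $g\widetilde Y_i$ passes within that bounded
distance of $o$. If $R$ was large enough, the axes $gA_i$ are within $R$ of
one another. By \eqref{sep} all these $g$ lie in one coset $g_0H$. So $y$
is conjugate in $\Gamma_1$ to an element of $H$, and hence to $x_j^{\pm1}$.

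Thus the finitely many other conjugacy classes of $\Gamma_1$ of types
$1,\dots,n$ survive in the quotient by the normal closure of $H$. This
quotient is residually finite by (B) and (C). Let $\Lambda\supset H$ be a
normal subgroup of finite index in $\Gamma_1$ which misses those classes.

The elements of type $j$ in $\Lambda$ are then exactly the
$\Gamma_1$-conjugates of $x_j^{\pm1}$. By \eqref{sep}, a pair of axes as in
property 1 is equivalent under $\Gamma_1$ to $(A_i,hA_j)$ with $h\in H$. By
\eqref{pingpong} we may take $h$ to be a power of $x_1$. Property 2
follows, since by \eqref{sep} the stabilizer of $A_1$ in $\Gamma_1$ is
$\langle x_1\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
If $M$ covers $M'$ we take $N'=N$. For the converse we must show that
$\Gamma$ is conjugate in $G$ to a subgroup of $\Gamma'$.

We first choose the exponents. View $G$ as $SO_3(\bbC)$, where the trace of
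$\gamma$ is $1+q+q^{-1}$. The matrix entries of $\Gamma$ and the numbers
$(\Tr c_j-3)^{-1}$ generate a finitely generated ring. Reduce it modulo a
maximal ideal, and let $e$ be the order of the image of $\Gamma$ over the
resulting finite field.

Take $r_1$ and $r_2$ to be large multiples of $e$, with $L_2>10L_1$ and
$L_2/L_1\notin\bbZ$. We take $L_1$ above a bound which depends only on the
$c_j$ and which will appear at the end of the proof. Only finitely many
conjugates $\Gamma_1',\dots,\Gamma_l'$ of $\Gamma'$ contain both $x_1$ and
$x_2$, because $m_{\Gamma'}$ is finite and the pair has trivial
centralizer. Let $E$ be a common multiple of $e$ and of all the finite ones
among the indices $[\langle c_j\rangle:\langle c_j\rangle\cap\Gamma_i']$.

For $j\geq3$ choose $r_j\equiv1\pmod E$ so that the $L_j$ exceed $10L_2$,
are distinct, and differ from one another by less than $R_0$. This is
possible, since by Dirichlet's theorem there are arbitrarily large numbers
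close to a multiple of every $E\,\ell(c_j)$. With this choice
\begin{equation}
x_j\in\Gamma_i'\quad\Longrightarrow\quad c_j\in\Gamma_i'\qquad(j\geq3).
\label{roots}
\end{equation}

Let us check the last hypothesis of Lemma \ref{lem-sparse}. A word in $x_1$
and $x_2$ has trace 3 in the finite field, so it is not of type $j\geq3$. A
power of $x_1$ is not of type 2. By \eqref{pingpong}, the only remaining
cyclically reduced words of length $L_j$ in $\bbH$ are $x_j^{\pm1}$. So we
obtain the group $\Lambda$. By hypothesis and Theorem \ref{thm-2}, some
finite index subgroup $\Lambda'$ of $\Gamma'$ has the same pair spectrum.

Property 1 of Lemma \ref{lem-sparse} then holds for $\Lambda'$. We claim
that property 2 holds as well. By Corollary \ref{cor-length} the elements
of type 1 in $\Lambda'$ are primitive, and they form as many classes as in
$\Lambda$. The two groups also have equally many classes of pairs of types
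$(1,j)$ at distance at most $3L_1$. So the number of orbits in property 2
is 1 on average, and it suffices to show that it is never larger.

Conjugate $\Lambda'$ so that the given element of type 1 is $x_1$, and let
$\bbT$ be its centralizer in $G$. By property 1, each nearby axis of type
$j$, suitably oriented, is $tA_j$ for some $t\in\bbT$. Modulo
$\langle x_1\rangle$, any element of $\bbT$ translates by at most $L_1/2$.
So two different orbits would contain distinct axes at distance at most
$L_1/2+R_0$. But by property 1 and \eqref{pingpong}, distinct axes of type
$j$ are at least $L_1-R_0$ apart. This proves the claim.

Thus a conjugate of $\Lambda'$ contains $x_1$ and elements $t_jx_jt_j^{-1}$,
with $t_j\in\bbT$, for all $j\geq2$. We may assume that $t_2=1$ and that
each $t_j$ translates by at most $L_1/2$. It remains to control the $t_j$.

Identify $\bbT$ with $\bbC^*$ so that $x_1$ corresponds to $q=q(x_1)$. For
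$2\leq i<j$,
\[
(n_i,t\,n_j)=f_{ij}(t)=z_{1i}z_{1j}+\alpha_{ij}\,t+\beta_{ij}\,t^{-1},
\]
where $\alpha_{ij}\beta_{ij}=\frac14(1-z_{1i}^2)(1-z_{1j}^2)\neq0$. The
distance from $A_2$ to $t_jA_j$ is less than $L_1-R_0$. So property 1 holds
for this pair with $m=0$, and $f_{2j}(t_j)=\pm f_{2j}(1)$. Hence the $t_j$
lie in a finite set which depends only on the $c_j$.

Put $t=t_j/t_i$. The axes $t_iA_i$ and $x_1t_jA_j$ are at distance
$L_1+O(1)$, with a constant depending only on the $c_j$. By property 1,
\[
f_{ij}(tq)=\pm f_{ij}(q^{\pm1})
\]
for some choice of the two signs. This is one of a finite list of equations
for $q$, and the list depends only on the $c_j$. We have taken $L_1$ so
large that $q$ solves none of them except those which are identities. Since
$z_{1i}z_{1j}\neq0$, the constant term of the identity shows that the sign
in front is $+$. Setting $q=1$ in it, we get
\[
(t_in_i,t_jn_j)=f_{ij}(t)=z_{ij}.
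\]

So the vectors $n_1,t_2n_2,\dots,t_nn_n$ have the same Gram matrix as
$n_1,\dots,n_n$, which span $\bbC^3$. The two systems therefore differ by
an element of $O_3(\bbC)=G\times\{\pm1\}$. Its component in $G$ carries each
$x_j$ to the corresponding element of our conjugate of $\Lambda'$, or to
its inverse. Hence $H$ lies in a conjugate of $\Gamma'$, which must be one
of the $\Gamma_i'$. By \eqref{roots} and Lemma \ref{lem-gen},
$\Gamma\subset\Gamma_i'$.
\end{proof}

\section{The higher invariants}\label{sec-hi}
One may hope to trade the covers for graphs with more loops. We show that
no bounded number of loops is enough. Here, as in \cite{AS,CS}, a
propagator may have boundary value $I\eta+\xi$ with $\xi$ a form on the
manifold, and an edge from a vertex to itself carries $\xi$. The number of
loops of a graph is its first Betti number.

\begin{Thm}
For every $n$ there are two non-isometric closed hyperbolic 3-manifolds,
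with framings of equal Chern--Simons integral, which have the following
property. For every direct sum $E$ of the $V_j$ one can choose propagators
on the two manifolds so that each connected trivalent graph with at most
$n$ loops and $G$-invariant vertex tensors has the same integral on both.
\label{thm-3}
\end{Thm}
\begin{proof}
We use a version of Sunada's construction \cite{Su} for $n$-tuples. Let
$\widetilde N\to M$ be a Galois cover with group $Q$, and choose on it a
$Q$-invariant propagator $\heta$ for $E$, with boundary value $I\eta$. For
a subgroup $U$ of $Q$, the sum $\sum_{u\in U}\heta(x,uy)\,u$ is a
propagator on $U\backslash\widetilde N$.

Take a graph with $m\leq n$ loops and fix a spanning tree. Lift its
integral to $\widetilde N$, and translate the vertices so that the edges of
the tree carry $u=1$. The integral becomes
\[
\frac1{|U|}\sum_{t\in U^m}J(t),
\]
where $J(t)$ is the integral with the remaining edges twisted by
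$t\in Q^m$. It converges, being the integral of a smooth form over a finite
covering of the compactified configuration space of $M$. It is also
invariant under simultaneous conjugation of $t$. So we need subgroups
$U,U'$ such that $U^n$ and $U'^n$ meet each conjugacy class of $n$-tuples
in equally many elements. The corresponding covers have the same degree,
and we pull back a framing from $M$.

Let $V$ be the split quadratic space of dimension $2n+2$ over
$\mathbb F_3$, and let $Q_0=V\rtimes SO(V)$. Let $U_+$ and $U_-$ be maximal
isotropic subspaces from the two families. They are not conjugate in $Q_0$.
An $n$-tuple in either of them is orthogonal to some anisotropic vector.
The reflection in this vector normalizes $Q_0$, fixes the tuple, and
exchanges the two families. So $U_+$ and $U_-$ have the required property.
Taking products, we get $2^k$ pairwise non-conjugate subgroups of
$Q=Q_0^k$, any two of which have it.

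To rule out isometries we count, as in \cite{AKMS}. Let $\Gamma_0$ be a
torsion-free, cocompact, non-arithmetic lattice which maps onto a free
group of rank two \cite{Ag}. It has a subgroup $\Gamma$ of index $O(k)$
which maps onto $Q_0^k$. By Margulis' theorem \cite{Ma} the commensurator
of $\Gamma_0$ in the full isometry group is a lattice, so it contains
$\Gamma$ with index $O(k)$. An isometry between two of our $2^k$ covers of
$\Gamma\backslash\bbH$ lies in this commensurator. Hence each of them is
isometric to at most $O(k)$ others, and for large $k$ two of them are not
isometric.
\end{proof}

\section{Discussion}\label{sec-disc}
The local systems used here are orthogonal for a complex form, whereas
\cite{BC} is written for a positive definite one. This matters for the
proof: it is the exponential decay of $\omega_j$ which separates the
geodesics from one another. Our arguments say nothing about definite
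systems alone, about the trivial system of \cite{BC1}, or about manifolds
which are not hyperbolic.

The theorem of Menal-Ferrer and Porti and Theorem \ref{thm-2} suggest that
the invariants of the $V_j$ with at most $n$ loops know exactly the
conjugacy classes of $n$-tuples in $\Gamma$. If so, all loop orders
together would determine $M$ without any covers, and Theorem \ref{thm-3}
would be sharp. We have not proved this for $n\geq3$. The difficulty is
that every vertex tensor gives a cocycle for the graph $\Theta$, while for
larger graphs the cocycle condition leaves much less freedom.

It would also be interesting to know whether $\Theta(M)$ by itself
determines the commensurability class of $M$. By Theorem \ref{thm-2} this
is now a question about two-generator subgroups of lattices.

\begin{thebibliography}{99}
\bibitem{Ag} I.~Agol, ``The Virtual Haken Conjecture,'' with an appendix by
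I.~Agol, D.~Groves and J.~Manning, Doc.\ Math.\ {\bf 18} (2013),
1045--1087.
\bibitem{AKMS} D.~Arapura, J.~Katz, D.~B.~McReynolds and P.~Solapurkar,
``Integral Gassman Equivalence of Algebraic and Hyperbolic Manifolds,''
arXiv:1705.01647.
\bibitem{AS} S.~Axelrod and I.~M.~Singer, ``Chern--Simons Perturbation
Theory.\ II,'' J.\ Diff.\ Geom.\ {\bf 39} (1994), 173--213.
\bibitem{BW} N.~Bergeron and D.~T.~Wise, ``A Boundary Criterion for
Cubulation,'' Amer.\ J.\ Math.\ {\bf 134} (2012), 843--859.
\bibitem{BC1} R.~Bott and A.~S.~Cattaneo, ``Integral Invariants of
3-Manifolds,'' dg-ga/9710001.
\bibitem{BC} R.~Bott and A.~S.~Cattaneo, ``Integral Invariants of
3-Manifolds.\ II,'' math/9802062.
\bibitem{CS} A.~S.~Cattaneo and T.~Shimizu, ``A Note on the
$\Theta$-Invariant of 3-Manifolds,'' arXiv:1903.04386.
\bibitem{Fr} D.~Fried, ``Analytic Torsion and Closed Geodesics on
Hyperbolic Manifolds,'' Invent.\ Math.\ {\bf 84} (1986), 523--540.
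\bibitem{FW} D.~Futer and D.~T.~Wise, ``Cubulating Random Quotients of
Hyperbolic Cubulated Groups,'' arXiv:2106.04497.
\bibitem{GKL} D.~Gang, N.~Kim and S.~Lee, ``Holography of 3d-3d
Correspondence at Large $N$,'' J.\ High Energy Phys.\ {\bf 04} (2015), 091.
\bibitem{HKS} C.~Hadfield, S.~Kandel and M.~Schiavina, ``Ruelle Zeta
Function from Field Theory,'' Ann.\ Henri Poincar\'e {\bf 21} (2020),
3835--3867.
\bibitem{Ha} F.~Haglund, ``Isometries of CAT(0) Cube Complexes Are
Semi-Simple,'' arXiv:0705.3386.
\bibitem{KM} J.~Kahn and V.~Markovic, ``Immersing Almost Geodesic Surfaces
in a Closed Hyperbolic Three Manifold,'' Ann.\ of Math.\ {\bf 175} (2012),
1127--1190.
\bibitem{Ma} G.~A.~Margulis, {\em Discrete Subgroups of Semisimple Lie
Groups} (Springer, Berlin, 1991).
\bibitem{MM} Y.~Matsushima and S.~Murakami, ``On Vector Bundle Valued
Harmonic Forms and Automorphic Forms on Symmetric Riemannian Manifolds,''
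Ann.\ of Math.\ {\bf 78} (1963), 365--416.
\bibitem{MR} D.~B.~McReynolds and A.~W.~Reid, ``Determining Hyperbolic
3-Manifolds by Their Surfaces,'' arXiv:1511.00222.
\bibitem{MP} P.~Menal-Ferrer and J.~Porti, ``Higher-Dimensional
Reidemeister Torsion Invariants for Cusped Hyperbolic 3-Manifolds,''
J.\ Topol.\ {\bf 7} (2014), 69--119.
\bibitem{Mu} W.~M\"uller, ``The Asymptotics of the Ray--Singer Analytic
Torsion of Hyperbolic 3-Manifolds,'' in {\em Metric and Differential
Geometry}, Progr.\ Math.\ {\bf 297} (Birkh\"auser, Basel, 2012),
pp.\ 317--352.
\bibitem{PP} J.~Parkkonen and F.~Paulin, ``Counting Common Perpendicular
Arcs in Negative Curvature,'' Ergodic Theory Dynam.\ Systems {\bf 37}
(2017), 900--938.
\bibitem{Ra} M.~S.~Raghunathan, ``On the First Cohomology of Discrete
Subgroups of Semisimple Lie Groups,'' Amer.\ J.\ Math.\ {\bf 87} (1965),
103--139.
\bibitem{Su} T.~Sunada, ``Riemannian Coverings and Isospectral Manifolds,''
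Ann.\ of Math.\ {\bf 121} (1985), 169--186.
\bibitem{Wi} D.~T.~Wise, {\em The Structure of Groups with a Quasiconvex
Hierarchy}, Ann.\ of Math.\ Studies {\bf 209} (Princeton University Press,
Princeton, 2021).
\bibitem{Xu} X.~Xu, ``Profinite Rigidity in Lattices of
$\mathrm{PSL}(2,\mathbb C)$,'' arXiv:2608.07350.
\end{thebibliography}
\end{document}
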